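\documentclass[11pt,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Oscillation without the Ionescu--Wainger theorem]{Oscillation of truncated singular Radon operators without the Ionescu--Wainger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of S{\l}omian's uniform oscillation inequality on $\ell^p$, $1<p<\infty$, for discrete truncated singular Radon transforms. The Ionescu--Wainger multiplier theorem is replaced by a Carleson-type estimate that comes from Plancherel's theorem. Apart from Weyl's inequality, only textbook harmonic analysis is used. In particular, no result on continuous Radon transforms is needed, and the continuous inequality follows from the discrete one by taking a limit of Riemann sums.
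\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper contains a simpler proof of the oscillation inequalities for singular Radon transforms that were established by S{\l}omian \cite{S}.

Fix $k\in\NN$ and a finite nonempty set $\Gamma\subset\NN_0^k\setminus\{0\}$, and write $(y)^\Gamma=(y^\gamma:\gamma\in\Gamma)\in\RR^\Gamma$ for $y\in\RR^k$. Fix also an open convex set $\Omega$ with $B(0,c_\Omega)\subseteq\Omega\subseteq B(0,1)\subset\RR^k$, where $c_\Omega>0$, and put $\Omega_t=t\Omega$. We consider kernels $K\colon\RR^k\setminus\{0\}\to\CC$ such that, for some $\sigma\in(0,1]$,
\begin{equation}\label{eq:K}
|K(x)|\le|x|^{-k},\qquad
\int_{\Omega_t\setminus\Omega_{t'}}K=0,\qquad
|K(x+y)-K(x)|\le|y|^\sigma|x|^{-k-\sigma}
\end{equation}
whenever $x\ne0$, $0<t'<t$ and $|y|\le|x|/2$. The discrete and the continuous truncated transforms are
\[
H_tf(x)=\sum_{y\in\Omega_t\cap\ZZ^k\setminus\{0\}}K(y)f(x-(y)^\Gamma),\qquad
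\calH_tf(x)=\mathrm{p.v.}\int_{\Omega_t}K(y)f(x-(y)^\Gamma)\,dy,
\]
acting on $\ZZ^\Gamma$ and on $\RR^\Gamma$ respectively. The oscillation of a family $(F_t)_{t>0}$ along a finite sequence $\mathbf t=(t_1,\dots,t_{N+1})$ with $0<t_1<\dots<t_{N+1}$ is
\[
O^2_{\mathbf t}(F_t)=\Big(\sum_{j=1}^N\sup_{t_j\le t<t_{j+1}}|F_t-F_{t_j}|^2\Big)^{1/2}.
\]

\begin{theorem}\label{thm:disc}
For each $p\in(1,\infty)$ there is $C=C(p,k,\Gamma,\sigma,c_\Omega)$ such that
\[
\sup_{N,\mathbf t}\big\|O^2_{\mathbf t}(H_tf)\big\|_{\ell^p(\ZZ^\Gamma)}\le C\|f\|_{\ell^p(\ZZ^\Gamma)},\qquad f\in\ell^p(\ZZ^\Gamma).
\]
\end{theorem}

\begin{theorem}\label{thm:cont}
For each $p\in(1,\infty)$, with the same constant,
\[
\sup_{N,\mathbf t}\big\|O^2_{\mathbf t}(\calH_tf)\big\|_{L^p(\RR^\Gamma)}\le C\|f\|_{L^p(\RR^\Gamma)},\qquad f\in L^p(\RR^\Gamma).
\]
\end{theorem}

These are the two main theorems of \cite{S}.\footnote{There $\Gamma$, $\Omega$ and $K$ are fixed in advance and the constant is written $C_{p,k,|\Gamma|}$. In Theorem~\ref{thm:disc} it has to depend on the degree. Take $k=1$, $\Omega=(-1,1)$, $K(y)=1/(2y)$ and $\Gamma=\{D\}$ with $D$ odd and large. Since $(y+1)^D\ge5y^D$ for $1\le y\le D/3-1$, nested intervals give $\xi$ with $\xi y^D\in[\frac18,\frac38]+\ZZ$ for all integers $1\le y\le D/3$. Hence $\sup_t\|H_t\|_{\ell^2\to\ell^2}\gtrsim\log D$.}
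A polynomial mapping $\mathcal P\colon\ZZ^k\to\ZZ^d$ with integer coefficients and $\mathcal P(0)=0$ is an integer linear image of $(y)^\Gamma$ for $\Gamma=\{\gamma:0<|\gamma|\le\deg\mathcal P\}$. So Calder\'on's transference principle \cite{Cal} gives the corresponding inequalities along $\mathcal P$, on $\ZZ^d$, on $\RR^d$ and in measure-preserving systems, with constants independent of the coefficients. We have nothing to add to this standard step.

\subsection{Historical background}
Campbell, Jones, Reinhold and Wierdl proved oscillation inequalities for the Hilbert transform \cite{CJRW1} and for singular integrals in higher dimensions \cite{CJRW2}. Jones, Seeger and Wright \cite{JSW} obtained jump and variational inequalities for continuous Radon transforms by comparing them with martingales.

For discrete singular Radon transforms, even boundedness on $\ell^p$ was a difficult problem. Stein and Wainger \cite{SW} proved it for $p$ near $2$. Ionescu and Wainger \cite{IW} reached every $p\in(1,\infty)$ by means of a multiplier theorem for families of rational frequencies, which rests on a delicate combinatorial analysis of their denominators. That theorem underlies the later square function, variational, jump and oscillation estimates in \cite{M,MST,MSZ,MSS}. The proof of Theorem~\ref{thm:disc} in \cite{S} combines it with several lemmas of \cite{MSZ}, with the sampling principle of \cite{MSW}, and with Theorem~\ref{thm:cont}. The latter is proved there by the martingale method of \cite{JSW}.

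The multiplier theorem has been streamlined by Pierce \cite{P} and Tao \cite{T}, and extended to the canonical fractions by Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. The shortest route we know to inequalities of the present kind is that of Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ}, who build the Gauss sums and the seminorms into the multiplier theorem. As far as we know, every earlier proof of the $\ell^p$ bound for discrete singular Radon transforms in the full range of $p$ goes through a theorem of Ionescu--Wainger type.

\subsection{The new argument}
The simplification offered here is that the multiplier theorem, the sampling principle and the continuous theory all disappear. Section~\ref{sec:disc} is a complete proof of Theorem~\ref{thm:disc} from Weyl's inequality, the Calder\'on--Zygmund and Hardy--Littlewood theorems, Khintchine's inequality and interpolation.

For each $s\in\NN$ we approximate $H_t$ by an operator that leaves the first $J=4^{s+1}$ dyadic scales intact, and at later scales keeps only frequencies near the multiples of $1/(2^s)!$. Consecutive approximants differ by $O(2^{-cs})$ on $\ell^2$, so on $\ell^p$ we can afford any power of $s$. The later scales reduce to ordinary Calder\'on--Zygmund operators on a sublattice.

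The first $J$ scales are where the Ionescu--Wainger theorem is normally used. Let $f$ be bounded, let $g_n$ be the pieces of the transform of $f$ at well separated scales $2^n$, and let $W$ be a product of pieces at larger scales. We show that, up to small errors,
\[
\sum_xg_n(x)W(x)=0,\qquad \sum_n\|g_nW\|_2^2\lesssim\|W\|_2^2 .
\]
In other words, the $g_n$ behave like the differences of a BMO martingale. Both statements live on $\ell^2$, and together they bound every even moment of $\sum_ng_n$.

Several ideas are borrowed. The overall scheme is Bourgain's, from his $\ell^p$ maximal theorem for polynomial averages \cite[Section 7]{B}, which is the closest earlier argument. So are the factorial moduli, the use of even moments at separated scales, and the nested major arc approximations in Step 1 of Lemma~\ref{lem:key}. His moment argument relies on the positivity of the averages. The use of the Rademacher--Menshov inequality at small scales follows \cite{MST,MSZ}. Inequality \eqref{eq:newton} is a form of the pointwise inequality of Gressman, Pierce, Roos and Yung \cite{GPRY}, and the induction on moments is classical for martingales \cite{G}. Translating only the non-arithmetic part of a frequency, as we do in Step 2 of Lemma~\ref{lem:key}, reflects the adelic viewpoint of \cite{KMT,T}. Lemma~\ref{lem:orth} adapts standard arguments, see \cite{DR,MSzW}. What we believe to be new is the second estimate displayed above and its use in place of the multiplier theorem.

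\section{Preliminaries}

\subsection{Basic notation}
Implicit constants, and constants denoted by $C$, depend only on $p,k,\Gamma,\sigma,c_\Omega$. We write $[N]=\{1,\dots,N\}$, $e(t)=e^{2\pi it}$, $\|f\|_p=\|f\|_{\ell^p(\ZZ^\Gamma)}$ and $\wh f(\xi)=\sum_xf(x)e(x\cdot\xi)$. A function has \emph{spectrum in} $X\subseteq\TT^\Gamma$ if its Fourier transform vanishes almost everywhere off $X$. A set of integers is \emph{$L$-separated} if its distinct elements differ by at least $L$.

Let $D=\max_{\gamma\in\Gamma}|\gamma|$. For $x\in\RR^\Gamma$ and $t>0$ put $t^Ax=(t^{|\gamma|}x_\gamma)_\gamma$ and $\rho(x)=\max_\gamma|x_\gamma|^{1/|\gamma|}$. Then $\rho$ is subadditive, $\rho(t^Ax)=t\rho(x)$, $\rho((y)^\Gamma)\le|y|$, and
\begin{equation}\label{eq:lip}
|e(x\cdot\theta)-1|\lesssim\rho(x)\rho(\theta).
\end{equation}
Fix a smooth function $\eta\colon\RR^\Gamma\to[0,1]$ that equals $1$ on $[-1,1]^\Gamma$ and is supported in $(-2,2)^\Gamma$.

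For $R\ge1$ let $\Sigma_R\subset\TT^\Gamma$ be the union of the groups $q^{-1}\ZZ^\Gamma/\ZZ^\Gamma$ over integers $1\le q\le R$. It has at most $R^{|\Gamma|+1}$ elements, and any two of them are at least $R^{-2}$ apart. The major arcs are
\[
\MM_n(R)=\{b+\theta:\ b\in\Sigma_R,\ \rho(\theta)\le R2^{-n}\}\subseteq\TT^\Gamma .
\]
They are symmetric, increase with $R$, decrease with $n$, and satisfy
\begin{equation}\label{eq:sum}
\MM_n(R)+\MM_n(R')\subseteq\MM_n(RR'),\qquad R,R'\ge2.
\end{equation}

\subsection{Seminorms}
For a finite sequence $a=(a_i)$ and an interval of integers $I$, write $a(I)=\sum_{i\in I}a_i$. Fix, once and for all, disjoint finite intervals $P_1,\dots,P_N\subset\NN$; no constant will depend on them. Put
\[
O(a)=\Big(\sum_{j=1}^N\max_{I\subseteq P_j}|a(I)|^2\Big)^{1/2},\qquad
V(a)=\sup_{\mathcal I}\Big(\sum_{I\in\mathcal I}|a(I)|^2\Big)^{1/2},
\]
where $I$ denotes an interval and $\mathcal I$ a family of disjoint intervals. These are seminorms, and $O(a)\le V(a)\le\sum_i|a_i|$.

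Suppose that the index set is cut into consecutive intervals $E_1,E_2,\dots$. Every interval consists of some whole $E_j$ and at most two end pieces, so
\begin{equation}\label{eq:coarse}
V(a)\le V\big((a(E_j))_j\big)+2\Big(\sum_j\Big(\sum_{i\in E_j}|a_i|\Big)^2\Big)^{1/2}.
\end{equation}
Every interval is also a disjoint union of dyadic intervals, at most two of each length. For a sequence of length $m$ this gives the Rademacher--Menshov inequality
\begin{equation}\label{eq:RM}
V(a)\le\sqrt2\sum_{0\le l\le\log_2m}\Big(\sum_{j}\big|a\big((j2^l,(j+1)2^l]\big)\big|^2\Big)^{1/2}.
\end{equation}

\subsection{Two quoted theorems}
The first is Weyl's inequality in inverse form; see \cite[Proposition 8]{Tblog}, or \cite[Section 3]{K} and the appendix of that paper.

\begin{theorem}\label{thm:weyl}
There is $C=C(k,D)$ with the following property. Let $m\in\NN$, $0<\delta\le1/2$ and $\lambda_\beta\in\RR$. If
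\[
\Big|\sum_{h\in[m]^k}e\Big(\sum_{|\beta|\le D}\lambda_\beta h^\beta\Big)\Big|\ge\delta m^k,
\]
then some positive integer $q\le\delta^{-C}$ satisfies $\dist(q\lambda_\beta,\ZZ)\le\delta^{-C}m^{-|\beta|}$ for all $\beta\ne0$.
\end{theorem}

The second is the vector-valued Calder\'on--Zygmund theorem \cite{BCP,GLY} on the lattice $\Lambda=Q\ZZ^\Gamma$, $Q\in\NN$, with the metric $\rho$ and counting measure. The doubling constant of this space is bounded independently of $Q$. Hence so are the constant below and the $\ell^2$ norm of the Hardy--Littlewood maximal operator of $\Lambda$.

\begin{theorem}\label{thm:CZ}
Let $\mathbb B$ be a finite-dimensional normed space and $\kappa\in\ell^1(\Lambda;\mathbb B)$. Suppose that $f\mapsto\kappa*f$ has norm at most $C_0$ from $\ell^2(\Lambda)$ to $\ell^2(\Lambda;\mathbb B)$, and that
\[
\sum_{x\in\Lambda,\ \rho(x)>2\rho(h)}\|\kappa(x-h)-\kappa(x)\|_{\mathbb B}\le C_0,\qquad h\in\Lambda.
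\]
Then for $1<p<\infty$ its norm from $\ell^p(\Lambda)$ to $\ell^p(\Lambda;\mathbb B)$ is at most $C(p,\Gamma)C_0$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:disc}}\label{sec:disc}

We may assume that $K$ is real and that $f$ has finite support. The gauge $\|y\|=\inf\{t>0:y\in\Omega_t\}$ is Lipschitz and comparable to $|y|$, and $\Omega_t=\{\|y\|<t\}$. List $\ZZ^k\setminus\{0\}$ as $y_1,y_2,\dots$ with $\|y_i\|$ nondecreasing, and put
\[
z_i=(y_i)^\Gamma,\qquad a_i(x)=K(y_i)f(x-z_i),\qquad \nu_I=\sum_{i\in I}K(y_i)\delta_{z_i}.
\]
Each $H_tf$ is a partial sum of $\sum_ia_i$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
\|O(a)\|_p\lesssim\|f\|_p .
\end{equation}

For $n\ge0$, the \emph{block of scale $n$} is $B_n=[2^{kn},2^{k(n+1)})\cap\NN$. If $i\in B_n$, then
\[
|y_i|\simeq2^n,\qquad|K(y_i)|\lesssim2^{-kn},\qquad\rho(z_i)\lesssim2^n.
\]
Only finitely many blocks meet $\bigcup_jP_j$, and we discard all later ones. For a set $\calN$ of scales, $a|_\calN$ denotes the sequence $a$ with the terms outside $\bigcup_{n\in\calN}B_n$ replaced by zero. We abbreviate $a|_{\{n\}}$ to $a|_n$.

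\subsection{Exponential sums}
Let $\alpha_n=2^{-kn}\sum_{y\in[2^n]^k}\delta_{(y)^\Gamma}$. For $b\in q^{-1}\ZZ^\Gamma$ let $G(b)=q^{-k}\sum_{h\in[q]^k}e(b\cdot(h)^\Gamma)$.

\begin{lemma}\label{lem:exp}
There is $c\in(0,\sigma]$ such that the following holds. Let $I\subseteq B_n$ be an interval and let $\nu$ be $\nu_I$ or $\alpha_n$. Then for $R\ge1$, $q\in\NN$, $b\in q^{-1}\ZZ^\Gamma$ and $\theta\in\RR^\Gamma$,
\begin{align}
|\wh\nu(\xi)|&\lesssim R^{-c}\qquad\text{if }\xi\notin\MM_n(R),\label{eq:minor}\\
|\wh\nu(b+\theta)-G(b)\wh\nu(\theta)|&\lesssim(1+2^n\rho(\theta))^D(q2^{-n})^\sigma,\label{eq:major}\\
|\wh\nu_I(b+\theta)|&\lesssim2^n\rho(\theta)+(q2^{-n})^\sigma.\label{eq:cancel}
\end{align}
\end{lemma}

\begin{proof}
Write $\wh\nu(\xi)=\sum_yw(y)e(\xi\cdot(y)^\Gamma)$, where $w=K1_{\{y_i:i\in I\}}$ or $w=2^{-kn}1_{[2^n]^k}$. Then $w$ is supported in $|y|\lesssim2^n$, is $O(2^{-kn})$, and satisfies
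\begin{equation}\label{eq:shift}
\sum_y|w(y+h)-w(y)|\lesssim(|h|2^{-n})^\sigma,\qquad h\in\ZZ^k.
\end{equation}
This is clear for $\alpha_n$. For $\nu_I$, the set $\{y_i:i\in I\}$ consists of all lattice points with $t'<\|y\|<t$ and some with $\|y\|\in\{t',t\}$, where $t',t\simeq2^n$. Since $|\Omega_t|=t^k|\Omega|$, only $O(u2^{(k-1)n})$ lattice points have $\|y\|$ within $u$ of $t$ or $t'$, for $1\le u\lesssim2^n$. This count and the H\"older condition give \eqref{eq:shift}. Comparing $\sum_yw(y)$ with $\int_{\Omega_t\setminus\Omega_{t'}}K=0$ one unit cube at a time, they also give $|\wh\nu_I(0)|\lesssim2^{-\sigma n}$.

To prove \eqref{eq:major}, we may assume $q\le2^n$. The function $\widetilde w(y)=w(y)e(\theta\cdot(y)^\Gamma)$ satisfies \eqref{eq:shift} with the extra factor $(1+2^n\rho(\theta))^D$. Up to the stated error, we may thus replace $\widetilde w(y)$ by $\widetilde w(y-h)$ in $\sum_y\widetilde w(y)e(b\cdot(y)^\Gamma)$ and average over $h\in[q]^k$. The result is $G(b)\wh\nu(\theta)$. Estimate \eqref{eq:cancel} follows from the case $\theta=0$, the bound for $\wh\nu_I(0)$, and \eqref{eq:lip}.

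For \eqref{eq:minor}, let $\delta=|\wh\nu(\xi)|>0$. We must show that $\xi\in\MM_n(C\delta^{-C})$. Put $m=\lceil c_0\delta^{1/\sigma}2^n\rceil$ with $c_0$ small. If $m=1$, we are done because $\MM_n(2^n)=\TT^\Gamma$. Otherwise, by \eqref{eq:shift}, a shift of $w$ by $h\in[m]^k$ changes $\wh\nu(\xi)$ by at most $\delta/2$. Averaging over $h$, we find $|y|\lesssim2^n$ with
\[
\Big|\sum_{h\in[m]^k}e(\xi\cdot(y+h)^\Gamma)\Big|\gtrsim\delta m^k.
\]
Write the phase as $\sum_\beta\lambda_\beta h^\beta$. Theorem~\ref{thm:weyl} gives $q\lesssim\delta^{-C}$ with $\dist(q\lambda_\beta,\ZZ)\lesssim\delta^{-C}2^{-n|\beta|}$ for $\beta\ne0$. Since $\xi_\gamma=\sum_{\beta\ge\gamma}\binom\beta\gamma(-y)^{\beta-\gamma}\lambda_\beta$, we get $\dist(q\xi_\gamma,\ZZ)\lesssim\delta^{-C}2^{-n|\gamma|}$ for all $\gamma\in\Gamma$, as required.
\end{proof}

\subsection{Separating small and large scales}
For $s\in\NN$ put
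\[
Q_s=(2^s)!,\qquad J_s=4^{s+1},\qquad \rho_s(\xi)=\min\{\rho(\xi-b):b\in Q_s^{-1}\ZZ^\Gamma\}.
\]
When $2^m\ge8Q_s$, define $\phi_{s,m}$ by
\[
\wh\phi_{s,m}(\xi)=\sum_{b\in Q_s^{-1}\ZZ^\Gamma}\eta\big(2^{mA}(\xi-b)\big).
\]
The summands have disjoint supports. The sum is $1$ where $\rho_s\le2^{-m}$ and $0$ where $\rho_s\ge2^{1-m}$. If $n>J_s$, then $Q_s\le2^{n/4}$, and every $m\ge n-s-1$ is admissible. Define
\[
\pi_{s,n}=\begin{cases}\delta_0,&n\le J_s,\\ \phi_{s,n-s}-\phi_{s,n+s},&n>J_s,\end{cases}
\qquad\qquad a^s_i=\pi_{s,n}*a_i\quad(i\in B_n).
\]
We shall prove, for all $p\in(1,\infty)$ and some $c'>0$, that
\begin{align}
\|V(a|_{[0,J_s]})\|_p&\lesssim s^C\|f\|_p,\label{eq:small}\\
\|O(a^s|_{(J_s,\infty)})\|_p&\lesssim s\|f\|_p,\label{eq:large}\\
\|O(a^{s+1}-a^s)\|_2&\lesssim2^{-c's}\|f\|_2.\label{eq:gain}
\end{align}
The first two give $\|O(a^s)\|_p\lesssim s^C\|f\|_p$ for every $p\in(1,\infty)$. By Marcinkiewicz interpolation with the third, $\|O(a^{s+1}-a^s)\|_p\lesssim2^{-c_ps}\|f\|_p$ for some $c_p>0$. Since $a^s=a$ for large $s$, summing in $s$ proves \eqref{eq:goal}.

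\subsection{Estimates for small scales}
We prove \eqref{eq:small}. Fix an integer $r$ with $2r>\max\{p,p'\}$, let $p_0=\min\{p,2\}$, and put
\[
J=J_s,\qquad M=\lceil J^{1/(p_0-1)}\rceil,\qquad R_j=2^{s^{j+1}},\qquad Z=R_{2r+1},\qquad L=s^{2r+3}.
\]
All that matters is that $J$ and $M$ are $2^{O(s)}$, and that each of $2^s,R_1,\dots,R_{2r},Z,2^L$ is the $s$-th power of the one before. In this subsection $\eps$ denotes any quantity that is $O(2^{-\lambda s})$ for every fixed $\lambda$. Thus $\eps$ absorbs fixed powers of $J$ and $M$.

One block contributes $O(\|f\|_p)$ to \eqref{eq:small}. So we may assume that $s$ is large, and we may drop the blocks with $n<2L$. Cut each remaining block into $M$ intervals of nearly equal length, and call all these intervals $E_1,E_2,\dots$. By Minkowski's inequality, the last term of \eqref{eq:coarse} has $\ell^p$ norm
\[
\lesssim(JM\cdot M^{-p_0})^{1/p_0}\|f\|_p\le\|f\|_p.
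\]
By \eqref{eq:RM} and Khintchine's inequality, the other term has norm $\lesssim s\max_\pm\|\sum_j\pm\nu_{E_j}*f\|_p$. Fix the signs, put $\mu_n=\sum_{E_j\subseteq B_n}\pm\nu_{E_j}$, and split the scales into $L$ residue classes. It remains to show that
\begin{equation}\label{eq:sep}
\Big\|\sum_{n\in\calN}\mu_n*f\Big\|_p\lesssim\|f\|_p\qquad\text{for every $L$-separated }\calN\subseteq[2L,J].
\end{equation}

We have $\|\mu_n\|_1\lesssim1$, and $\mu_n$ satisfies \eqref{eq:minor}--\eqref{eq:cancel} with an extra factor $M$. By \eqref{eq:minor} and \eqref{eq:cancel},
\begin{equation}\label{eq:active}
|\wh\mu_n|\le\eps\quad\text{off }\ \MM_n(Z)\setminus\MM_{n+L}(Z).
\end{equation}
The sets $\MM_n(Z)\setminus\MM_{n+L}(Z)$, $n\in\calN$, are disjoint, so
\begin{equation}\label{eq:l2}
\sum_{n\in\calN}|\wh\mu_n|\lesssim1.
\end{equation}
This is \eqref{eq:sep} for $p=2$. The next lemma is the heart of the proof.

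\begin{lemma}\label{lem:key}
Let $|f|\le1$ and $g_n=\mu_n*f$. Let $W=g_{n_1}\cdots g_{n_l}$, where $1\le l<2r$ and $n_1,\dots,n_l\in\calN$ are not necessarily distinct, and let $m=\min_jn_j$. Then
\begin{align}
\Big|\sum_xg_n(x)W(x)\Big|&\le\eps\|f\|_2^2\qquad(n\in\calN,\ n<m),\label{eq:mart}\\
\sum_{n\in\calN,\ n<m}\|g_nW\|_2^2&\lesssim\|W\|_2^2+\eps\|f\|_2^2.\label{eq:carl}
\end{align}
\end{lemma}

\begin{proof}
Note that $g_n$ and $W$ are $O(1)$ in $\ell^\infty$ and $O(\|f\|_2)$ in $\ell^2$. Write $u\approx v$ if $\|u-v\|_2\le\eps\|f\|_2$.

\emph{Step 1: $W$ lives on major arcs.} For $n\ge L$ and $R\le Z$, let $\Theta_{n,R}$ be the operator with symbol
\[
\sum_{b\in\Sigma_R}\eta\big((2^n/R)^A(\xi-b)\big).
\]
The summands have disjoint supports, and each is the Fourier transform of a function of $\ell^1$ norm $O(1)$. The symbol is $1$ on $\MM_n(R)$ and $0$ off $\MM_n(2R)$. Put $v_j=\Theta_{m,R_{j+1}}g_{n_j}$ and $W^\flat=v_1\cdots v_l$. Then $\|v_j\|_\infty\lesssim R_{j+1}^{|\Gamma|+1}$, while $\|g_{n_j}-v_j\|_2\lesssim MR_{j+1}^{-c}\|f\|_2$ by \eqref{eq:minor}. In the identity
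\[
W-W^\flat=\sum_{j=1}^lv_1\cdots v_{j-1}\,(g_{n_j}-v_j)\,g_{n_{j+1}}\cdots g_{n_l},
\]
the gain $R_{j+1}^{-c}$ outweighs the loss $M(R_2\cdots R_j)^{|\Gamma|+1}$. Using also \eqref{eq:sum}, we find that
\begin{equation}\label{eq:flat}
\|W-W^\flat\|_2\lesssim R_2^{-c/2}\|f\|_2,\qquad W^\flat\text{ has spectrum in }\MM_m(Z^{1/2}).
\end{equation}
Let $n\in\calN$, $n<m$. Then $m\ge n+L$, so $|\wh\mu_n|\le\eps$ on $\MM_m(Z^{1/2})$ by \eqref{eq:active}. Parseval's identity now gives \eqref{eq:mart}.

\emph{Step 2: translations that fix the rational frequencies.} Each $\xi\in\MM_L(Z)$ has a unique representation $\xi=b+\theta(\xi)$ with $b\in\Sigma_Z$ and $\rho(\theta(\xi))\le Z2^{-L}$. For $z\in\ZZ^\Gamma$, let $U_z$ be the operator with symbol $e(z\cdot\theta(\xi))$ on $\MM_L(Z)$ and $0$ elsewhere. Uniqueness gives $\theta(\xi+\xi')=\theta(\xi)+\theta(\xi')$ for $\xi,\xi'\in\MM_L(Z^{1/2})$. Therefore
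\begin{equation}\label{eq:mult}
U_z(uv)=U_zu\cdot U_zv\qquad\text{if $u,v\in\ell^2$ have spectrum in }\MM_L(Z^{1/2}).
\end{equation}
Let $T_n=\sum_z\mu_n(z)U_z$. Its symbol on $\MM_L(Z)$ is $\wh\mu_n(\theta(\xi))$, so \eqref{eq:l2} and Plancherel's theorem give
\begin{equation}\label{eq:bessel}
\sum_{n\in\calN}\|T_nu\|_2^2\lesssim\|u\|_2^2,\qquad u\in\ell^2.
\end{equation}

\emph{Step 3: the Gauss sums are absorbed by one bounded function.} Put $f_0=\alpha_L*f$ and $f_0^\flat=\Theta_{L,R_1}f_0$. Then $|f_0|\le1$, and $f_0^\flat\approx f_0$ by \eqref{eq:minor}. We claim that
\begin{equation}\label{eq:factor}
T_nf_0^\flat\approx g_n,\qquad n\in\calN.
\end{equation}
We compare the two symbols. If $\xi=b+\theta\in\MM_n(R_1)$, then the symbol of $\Theta_{L,R_1}$ is $1$, and $2^L\rho(\theta)\le R_12^{-L}$ because $n\ge2L$. By \eqref{eq:major} and \eqref{eq:lip},
\[
\wh\alpha_L(\xi)=G(b)+O(\eps),\qquad\wh\mu_n(\xi)=G(b)\wh\mu_n(\theta)+O(\eps),
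\]
so the symbols agree up to $\eps$. If $\xi\notin\MM_n(R_1)$, then $|\wh\mu_n(\xi)|\le\eps$ by \eqref{eq:minor}. If in addition the symbol of $\Theta_{L,R_1}$ is nonzero at $\xi=b+\theta(\xi)$, then $b\in\Sigma_{R_1}$, and so $\rho(\theta(\xi))>R_12^{-n}$. By uniqueness $\theta(\xi)\notin\MM_n(R_1)$, whence $|\wh\mu_n(\theta(\xi))|\le\eps$ as well. This proves \eqref{eq:factor}.

\emph{Step 4: $W$ passes through $T_n$.} The function $f_0^\flat$ is a sum of at most $R_1^{|\Gamma|+1}$ pieces of size $O(1)$, one for each $b\in\Sigma_{R_1}$. On the piece indexed by $b$, the operator $U_z$ is $e(-b\cdot z)$ times translation by $z$. Hence $\|U_zf_0^\flat\|_\infty\lesssim R_1^{|\Gamma|+1}$.

Let $n\in\calN$, $n<m$, and $\rho(z)\lesssim2^n$. By \eqref{eq:lip} and \eqref{eq:flat},
\[
\|U_zW^\flat-W\|_2\lesssim(Z2^{n-m}+R_2^{-c/2})\|f\|_2\lesssim R_2^{-c/2}\|f\|_2.
\]
So \eqref{eq:mult} gives $U_z(W^\flat f_0^\flat)\approx W\cdot U_zf_0^\flat$. Summing against $\mu_n(z)$ and using \eqref{eq:factor}, we obtain
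\[
T_n(W^\flat f_0^\flat)\approx W\cdot T_nf_0^\flat\approx Wg_n.
\]
Likewise $W^\flat f_0^\flat\approx Wf_0^\flat\approx Wf_0$. Since $|Wf_0|\le|W|$, inequality \eqref{eq:bessel} with $u=W^\flat f_0^\flat$ proves \eqref{eq:carl}.
\end{proof}

We can now prove \eqref{eq:sep}. Let $f$ be the indicator of a finite set, so that the $g_n$ are real. Put $F=\sum_{n\in\calN}g_n$ and $S=(\sum_{n\in\calN}g_n^2)^{1/2}$. For $1\le l<r$, apply \eqref{eq:carl} to the terms with $n<n_l$ below, and $|g_n|\lesssim1$ to those with $n=n_l$:
\[
\|S\|_{2l+2}^{2l+2}\lesssim\sum_{n_1\ge\dots\ge n_l\ge n}\|g_n\,g_{n_1}\cdots g_{n_l}\|_2^2\lesssim\|S\|_{2l}^{2l}+\eps\|f\|_2^2.
\]
As $\|S\|_2\lesssim\|f\|_2$ by \eqref{eq:l2}, induction gives $\|S\|_{2r}^{2r}\lesssim\|f\|_2^2$.

Next let $\mathcal E=(2r)!\sum_{n_1<\dots<n_{2r}}g_{n_1}\cdots g_{n_{2r}}$. By Newton's identities, $\mathcal E$ is a polynomial in the power sums $\sum_ng_n^j$, homogeneous of degree $2r$ in the $g_n$. It consists of $F^{2r}$ and of terms containing a power sum with $j\ge2$, and such a power sum is at most $S^j$ in modulus. Thus $|F^{2r}-\mathcal E|\lesssim\sum_{j=2}^{2r}S^j|F|^{2r-j}$, and Young's inequality gives
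\begin{equation}\label{eq:newton}
F^{2r}\le2\mathcal E+CS^{2r}.
\end{equation}
By \eqref{eq:mart}, $|\sum_x\mathcal E(x)|\le\eps\|f\|_2^2$. Therefore $\|F\|_{2r}^{2r}\lesssim\|f\|_2^2=\|f\|_{2r}^{2r}$.

So convolution with $\sum_{n\in\calN}\mu_n$ is bounded on $\ell^2$, and is bounded on $\ell^{2r}$ when restricted to indicator functions. By the restricted-type form of the Marcinkiewicz theorem \cite[Chapter V]{StW}, it is bounded for all exponents in $[2,2r)$, and by duality for their conjugates. This proves \eqref{eq:sep}, and with it \eqref{eq:small}.

\subsection{Estimates for large scales}
The following lemma reduces oscillation on $\ell^2$ to single blocks.

\begin{lemma}\label{lem:orth}
Let $L\in\NN$, $C_*\ge1$, and let $\calN$ be a finite set of scales. Let $X_n\subseteq\TT^\Gamma$, $n\in\calN$, satisfy $X_n\cap X_{n'}=\emptyset$ for $|n-n'|\ge L$. Assume that
\begin{equation}\label{eq:max}
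\Big\|\max_m\Big|\sum_{n\ge m}u_n\Big|\Big\|_2\le C_*\Big\|\sum_nu_n\Big\|_2
\end{equation}
whenever $n$ runs over an $L$-separated subset of $\calN$ and $u_n\in\ell^2$ has spectrum in $X_n$. If $\tilde a_i\in\ell^2$ has spectrum in $X_n$ for $i\in B_n$, $n\in\calN$, then
\[
\|O(\tilde a|_\calN)\|_2^2\lesssim LC_*^2\sum_{n\in\calN}\|V(\tilde a|_n)\|_2^2.
\]
\end{lemma}

\begin{proof}
An interval $I\subseteq P_j$ consists of whole blocks and at most two end pieces, each inside one block. The end pieces contribute at most $C\sum_nV(\tilde a|_n)^2$ to $O(\tilde a|_\calN)^2$. For the whole blocks put $u_n=\tilde a(B_n)$ and split the scales into $L$ residue classes, at the cost of a factor $L$. Within a class the $u_n$ are orthogonal, so by \eqref{eq:max} the interval $P_j$ contributes at most $4C_*^2\sum\|u_n\|_2^2$, the sum being over the $n$ in that class with $B_n\subseteq P_j$. Sum over $j$ and over the classes, and use $|u_n|\le V(\tilde a|_n)$.
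\end{proof}

Write $Q=Q_s$ and $\Lambda=Q\ZZ^\Gamma$. Fourier inversion gives
\[
\phi_{s,m}(x)=Q^{|\Gamma|}1_\Lambda(x)\,2^{-m\tr A}\,\check\eta(2^{-mA}x),\qquad \tr A=\sum_\gamma|\gamma|,
\]
where $\check\eta$ is a Schwartz function. Since $2^m\ge Q$, it follows that $|\phi_{s,m}*u|$ is dominated by the Hardy--Littlewood maximal function of $u$ on the cosets of $\Lambda$, and that
\begin{equation}\label{eq:phi}
\sum_x|\phi_{s,m}(x)|\big(1+2^{-m}\rho(x)\big)\lesssim1,\qquad
\sum_x|\phi_{s,m}(x-h)-\phi_{s,m}(x)|\lesssim2^{-m}\rho(h)\quad(h\in\Lambda).
\end{equation}

For $n>J_s$, the function $\pi_{s,n}$ has spectrum in
\[
X_{s,n}=\{\xi:\ 2^{-n-s}<\rho_s(\xi)<2^{1-n+s}\}.
\]
These sets satisfy the hypotheses of Lemma~\ref{lem:orth} with $L=2s+2$ and $C_*\lesssim1$. Indeed, if $m$ belongs to the separated set in \eqref{eq:max}, then $\sum_{n\ge m}u_n=\phi_{s,m-s-1}*\sum_nu_n$.

We now prove \eqref{eq:large}. Fix $v\in[Q]^k$ and keep only the terms of $a^s|_{(J_s,\infty)}$ with $y_i\equiv v\pmod Q$. It suffices to bound the resulting sequence by $sQ^{-k}\|f\|_p$. Up to a translation by $(v)^\Gamma$, this sequence is $\kappa*f$, where
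\[
\kappa_i(x)=K(y_i)\,\pi_{s,n}(x-z_i'),\qquad z_i'=z_i-(v)^\Gamma\in\Lambda,\qquad\rho(z_i')\lesssim2^n
\]
for the retained $i\in B_n$, and $\kappa_i=0$ for all other $i$. The kernel $\kappa$ is supported in $\Lambda$, so it acts on each coset separately. We apply Theorem~\ref{thm:CZ}, with $\mathbb B$ the space of sequences indexed by $\bigcup_jP_j$ and normed by $O$.

Since $Q\le2^n$, the retained $|K(y_i)|$ in each block have sum $O(Q^{-k})$. Lemma~\ref{lem:orth} therefore gives
\[
\|O(\kappa*f)\|_2^2\lesssim sQ^{-2k}\sum_{n>J_s}\|\pi_{s,n}*f\|_2^2\lesssim s^2Q^{-2k}\|f\|_2^2.
\]
For $h\in\Lambda\setminus\{0\}$, the bound $O(\tilde a)\le\sum_i|\tilde a_i|$ and \eqref{eq:phi} give
\[
\sum_{\rho(x)>2\rho(h)}O\big(\kappa(x-h)-\kappa(x)\big)\lesssim Q^{-k}\sum_n\min\Big\{\frac{\rho(h)}{2^{n-s}},\ 1,\ \frac{2^{n+s}}{\rho(h)}\Big\}\lesssim sQ^{-k}.
\]
For the third entry of the minimum we used that $\rho(x)$ and $\rho(x-h)$ both exceed $\rho(h)$. Theorem~\ref{thm:CZ} now proves \eqref{eq:large}.

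\subsection{The gain on $\ell^2$}
It remains to prove \eqref{eq:gain}. We start with one block. Suppose that $2^{-n}\le\delta\le1$, and that $u\in\ell^2$ has spectrum in a set on which $|\wh\nu_I|\lesssim\delta$ for all intervals $I\subseteq B_n$. Cut $B_n$ into $M=\lceil\delta^{-2/3}\rceil$ nearly equal intervals. Then \eqref{eq:coarse} and Plancherel's theorem give
\begin{equation}\label{eq:block}
\big\|V\big((K(y_i)u(\cdot-z_i))_{i\in B_n}\big)\big\|_2\lesssim(M\delta+M^{-1/2})\|u\|_2\lesssim\delta^{1/3}\|u\|_2.
\end{equation}

If $\wh\pi_{s,n}(\xi)\ne1$, then $n>J_s$, and either $\rho_s(\xi)>2^{s-n}$ or $\rho_s(\xi)<2^{1-n-s}$. In the first case $\xi\notin\MM_n(2^s)$, because every $q\le2^s$ divides $Q_s$, and \eqref{eq:minor} applies. In the second case \eqref{eq:cancel} applies with $q=Q_s\le2^{n/4}$. Either way,
\[
|\wh\nu_I(\xi)|\lesssim2^{-cs}\qquad\text{for all intervals }I\subseteq B_n.
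\]
On the block $B_n$, the terms of $a^{s+1}-a^s$ are $K(y_i)f_n(\cdot-z_i)$, where $f_n=(\pi_{s+1,n}-\pi_{s,n})*f$. We have $f_n=0$ for $n\le J_s$. For $n>J_s$ we have just seen that \eqref{eq:block} holds with $\delta=2^{-cs}$ for $f_n$ and for any frequency restriction of it. There are two ranges.

\emph{The range $n>J_{s+1}$.} Here $X_{s,n}\subseteq X_{s+1,n}$, since $Q_s$ divides $Q_{s+1}$ and $\rho_{s+1}=\rho_s$ wherever $\rho_s<1/(2Q_{s+1})$. So $f_n$ has spectrum in $X_{s+1,n}$. By Lemma~\ref{lem:orth} and \eqref{eq:block}, the square of the contribution of this range is
\[
\lesssim s\,2^{-2cs/3}\sum_{n>J_{s+1}}\|f_n\|_2^2\lesssim s^22^{-2cs/3}\|f\|_2^2.
\]

\emph{The range $J_s<n\le J_{s+1}$.} Put $R=2^{s^2}$, $L=2s^2$ and $X_n=\MM_n(R)\setminus\MM_{n+L}(R)$. Write $f_n=f_n'+f_n''$, where $f_n'$ has spectrum in $X_n$ and $f_n''$ has spectrum in its complement. Off $X_n$ we have $|\wh\nu_I|\lesssim2^{-cs^2}$, by \eqref{eq:minor} and \eqref{eq:cancel}. So by \eqref{eq:block} and the triangle inequality, the $f_n''$ contribute $O(J_{s+1}2^{-cs^2/3}\|f\|_2)$. For the $f_n'$, orthogonality and \eqref{eq:RM} show that \eqref{eq:max} holds with $C_*\lesssim\log J_{s+1}\lesssim s$. By Lemma~\ref{lem:orth} and \eqref{eq:block}, the square of their contribution is
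\[
\lesssim Ls^22^{-2cs/3}\sum_n\|f_n'\|_2^2\lesssim L^2s^22^{-2cs/3}\|f\|_2^2.
\]
This proves \eqref{eq:gain} with $c'=c/4$, and completes the proof of Theorem~\ref{thm:disc}.\qed

\section{Proof of Theorem~\ref{thm:cont}}

Fix $\mathbf t$, and first let $f$ be continuous with compact support. For every $\lambda>0$, the kernel $\lambda^{-k}K(\cdot/\lambda)$ satisfies \eqref{eq:K}. Apply Theorem~\ref{thm:disc} with this kernel and the sequence $\lambda\mathbf t$ to the function $x\mapsto f(\lambda^{-A}(x+u))$ on $\ZZ^\Gamma$. Integrating the $p$-th power over $u\in[0,1)^\Gamma$ and rescaling, we obtain
\[
\big\|O^2_{\mathbf t}(H^\lambda_tf)\big\|_{L^p(\RR^\Gamma)}\le C\|f\|_{L^p(\RR^\Gamma)},\qquad
H_t^\lambda f(x)=\lambda^{-k}\sum_{y\in\Omega_t\cap\lambda^{-1}\ZZ^k\setminus\{0\}}K(y)f(x-(y)^\Gamma).
\]
For $t>t_j$, the difference $H_t^\lambda f(x)-H_{t_j}^\lambda f(x)$ is a Riemann sum for
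\[
\calH_tf(x)-\calH_{t_j}f(x)=\int_{\Omega_t\setminus\Omega_{t_j}}K(y)f(x-(y)^\Gamma)\,dy,
\]
and converges to it as $\lambda\to\infty$. Hence $O^2_{\mathbf t}(\calH_tf)\le\liminf_{\lambda\to\infty}O^2_{\mathbf t}(H^\lambda_tf)$ pointwise, and Fatou's lemma gives the required bound.

For general $f\in L^p(\RR^\Gamma)$, the differences are defined almost everywhere by the same integrals, and
\[
O^2_{\mathbf t}(\calH_tf)(x)\le\int_{\Omega_{t_{N+1}}\setminus\Omega_{t_1}}|K(y)|\,|f(x-(y)^\Gamma)|\,dy.
\]
For fixed $\mathbf t$ the right-hand side is bounded on $L^p$, so the inequality extends by density with the same constant.\qed

\begin{thebibliography}{99}

\bibitem{BCP} A. Benedek, A.-P. Calder\'on, R. Panzone, Convolution operators on Banach space valued functions, \emph{Proc. Nat. Acad. Sci. U.S.A.} 48 (1962), 356--365.

\bibitem{B} J. Bourgain, Pointwise ergodic theorems for arithmetic sets, \emph{Publ. Math. IH\'ES} 69 (1989), 5--45.

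\bibitem{Cal} A.-P. Calder\'on, Ergodic theory and translation-invariant operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 59 (1968), 349--353.

\bibitem{CJRW1} J. Campbell, R. Jones, K. Reinhold, M. Wierdl, Oscillation and variation for the Hilbert transform, \emph{Duke Math. J.} 105 (2000), 59--83.

\bibitem{CJRW2} J. Campbell, R. Jones, K. Reinhold, M. Wierdl, Oscillation and variation for singular integrals in higher dimensions, \emph{Trans. Amer. Math. Soc.} 355 (2003), 2115--2137.

\bibitem{DR} J. Duoandikoetxea, J. L. Rubio de Francia, Maximal and singular integral operators via Fourier transform estimates, \emph{Invent. Math.} 84 (1986), 541--561.

\bibitem{G} A. Garsia, \emph{Martingale Inequalities: Seminar Notes on Recent Progress}, Benjamin, 1973.

\bibitem{GLY} L. Grafakos, L. Liu, D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, \emph{Math. Scand.} 104 (2009), 296--310.

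\bibitem{GPRY} P. Gressman, L. Pierce, J. Roos, P.-L. Yung, A new type of superorthogonality, \emph{Proc. Amer. Math. Soc.} 152 (2024); arXiv:2212.08956.

\bibitem{IW} A. Ionescu, S. Wainger, $L^p$ boundedness of discrete singular Radon transforms, \emph{J. Amer. Math. Soc.} 19 (2006), 357--383.

\bibitem{JSW} R. Jones, A. Seeger, J. Wright, Strong variational and jump inequalities in harmonic analysis, \emph{Trans. Amer. Math. Soc.} 360 (2008), 6711--6742.

\bibitem{KMPWW} D. Kosz, M. Mirek, S. Peluse, R. Wan, J. Wright, The multilinear circle method and a question of Bergelson, arXiv:2411.09478.

\bibitem{KMSZ} D. Kosz, M. Mirek, W. S{\l}omian, J. Zhang, Remarks on the Ionescu--Wainger multiplier theorem, arXiv:2606.12663.

\bibitem{K} B. Krause, Discrete analogues in harmonic analysis: a theorem of Stein--Wainger, \emph{J. Funct. Anal.} 287 (2024); section numbers refer to arXiv:2210.06076.

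\bibitem{KMT} B. Krause, M. Mirek, T. Tao, Pointwise ergodic theorems for non-conventional bilinear polynomial averages, \emph{Ann. of Math.} 195 (2022), 997--1109.

\bibitem{MSW} A. Magyar, E. M. Stein, S. Wainger, Discrete analogues in harmonic analysis: spherical averages, \emph{Ann. of Math.} 155 (2002), 189--208.

\bibitem{M} M. Mirek, Square function estimates for discrete Radon transforms, \emph{Anal. PDE} 11 (2018), 583--608.

\bibitem{MSS} M. Mirek, W. S{\l}omian, T. Z. Szarek, Some remarks on oscillation inequalities, \emph{Ergodic Theory Dynam. Systems} 43 (2023); arXiv:2110.01149.

\bibitem{MST} M. Mirek, E. M. Stein, B. Trojan, $\ell^p(\ZZ^d)$-estimates for discrete operators of Radon type: variational estimates, \emph{Invent. Math.} 209 (2017), 665--748.

\bibitem{MSZ} M. Mirek, E. M. Stein, P. Zorin-Kranich, Jump inequalities for translation-invariant operators of Radon type on $\ZZ^d$, \emph{Adv. Math.} 365 (2020), 107065.

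\bibitem{MSzW} M. Mirek, T. Z. Szarek, J. Wright, Oscillation inequalities in ergodic theory and analysis: one-parameter and multi-parameter perspectives, \emph{Rev. Mat. Iberoam.} 38 (2022), 2249--2284.

\bibitem{P} L. Pierce, On superorthogonality, \emph{J. Geom. Anal.} 31 (2021), 7096--7183.

\bibitem{S} W. S{\l}omian, Oscillation estimates for truncated singular Radon operators, arXiv:2204.05099.

\bibitem{SW} E. M. Stein, S. Wainger, Discrete analogues of singular Radon transforms, \emph{Bull. Amer. Math. Soc.} 23 (1990), 537--544.

\bibitem{StW} E. M. Stein, G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

\bibitem{Tblog} T. Tao, Equidistribution for multidimensional polynomial phases, \emph{What's new} (blog), 2015.

\bibitem{T} T. Tao, The Ionescu--Wainger multiplier theorem and the adeles, \emph{Mathematika} 67 (2021), 647--677.

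\end{thebibliography}
\end{document}
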